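# A short proof of small-data global existence for the Anguige–Röger model of cell polarisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguige and Röger proved that a three-dimensional bulk–surface model of active transport has a unique global classical solution for small initial data. We give a short proof of their theorem. One differential inequality, used twice, bounds the boundary trace of the bulk concentration in $L^6$. Schaefer's fixed-point theorem then gives a solution on any time interval directly. No local existence theorem, continuation argument or positivity theorem for the coupled system is needed. The proof also weakens the smallness assumption in the bulk from $L^p$, $p>1$, to $L\log L$.

## 1. The result

Let $B\subset\mathbb R^3$ be a bounded domain of class $C^{2,\gamma}$, $0<\gamma<1$, with boundary $\Gamma$ and outer normal $\nu$. Let $D,d,\alpha,\beta,k_1,k_2$ be positive constants. Generalising a model of Hawkins et al. [4], Anguige and Röger [1] studied the system

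$$
\partial_tV=\nabla\cdot(D\nabla V-V\nabla c)\ \text{ in }B,\qquad (D\nabla V-V\nabla c)\cdot\nu=k_2u-k_1V\ \text{ on }\Gamma, \tag{1}
$$

$$
\Delta c=\alpha c\ \text{ in }B,\qquad \partial_\nu c=\beta u\ \text{ on }\Gamma, \tag{2}
$$

$$
\partial_tu=d\Delta_\Gamma u-k_2u+k_1V\ \text{ on }\Gamma. \tag{3}
$$

These equations always carry the initial conditions $V(0)=V_0$ and $u(0)=u_0$. As in [1], we assume throughout that $V_0\in C^{2,\gamma}(\bar B)$ and $u_0\in C^{2,\gamma}(\Gamma)$ are nonnegative and satisfy the compatibility condition

$$
D\partial_\nu V_0+(k_1-\beta u_0)V_0=k_2u_0\quad\text{on }\Gamma. \tag{4}
$$

A solution is *classical* if $V$ and $u$ are continuous for $t\ge0$ and of class $C^{2,1}$ for $t>0$, in both cases up to the boundary, and $c(t)\in C^2(\bar B)$ for $t>0$. We write $B_T=\bar B\times[0,T]$ and $\Gamma_T=\Gamma\times[0,T]$. The parabolic Hölder space $C^{\ell,\ell/2}$ is denoted by $\mathcal C^\ell$, and its norm by $|\cdot|_\ell$.

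**Theorem.** *There is $\varepsilon>0$, depending only on $B$ and the constants in (1)–(3), such that if*

$$
E_0:=\int_B(1+V_0)\log(1+V_0)+\int_\Gamma u_0^2\le\varepsilon, \tag{5}
$$

*then (1)–(3) has a unique global classical solution. The solution is nonnegative, and for every $T>0$,*

$$
V\in\mathcal C^{2+\gamma}(B_T),\qquad u\in\mathcal C^{2+\gamma}(\Gamma_T),\qquad c\in C([0,T];C^{2,\gamma}(\bar B)).
$$

### The previously known result

The main theorem of [1] (Theorem 7 in the arXiv version, whose numbering we follow) gives a unique global classical solution if, for some $p\in(1,\infty)$, the quantity

$$
Q_p=\int_BV_0^p+\Big(\frac{k_2}{k_1}\Big)^{p-1}\int_\Gamma u_0^p+\mathbf 1_{\{p<2\}}\int_\Gamma u_0^2
$$

is sufficiently small. I know of no later improvement and no other proof.

Our theorem contains this result for every $p$. Indeed, $(1+s)\log(1+s)\le C_p(s+s^p)$ for $s\ge0$, so Hölder's inequality gives

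$$
E_0\le C\big(Q_p^{1/p}+Q_p^{2/p}+Q_p\big).
$$

There is no converse estimate. Take $u_0=0$ and $V_0=|\log\rho|^{-2}\rho^{-3}\varphi((x-x_0)/\rho)$, where $\varphi$ is a bump function and $x_0\in B$. As $\rho\to0$, we have $E_0\to0$, while $Q_p\to\infty$ for each fixed $p>1$.

### What is new

Apart from the weaker hypothesis (5), the contribution is the proof. It simplifies each of the three stages of the existence proof in [1].

1. **Propagation of smallness.** Proposition 3 of [1] treats $p\ge2$ and $p<2$ separately, using mean values, interpolation, and Poincaré inequalities on $B$ and $\Gamma$. We work with $1+V$ instead of $V$. Every unfavourable term is then bounded by the single integral $\int_\Gamma u(1+V)^r$, and these devices become unnecessary.

2. **Regularity.** The proof of Theorem 7 in [1] passes through about ten successive estimates. They involve heat semigroup bounds in fractional Sobolev spaces, elliptic $W^{2,p}$ theory, a maximum bound for $V$, and $W^{2,1}_p$ theory for the Robin problem. We reuse the same differential inequality to bound $V$ in $L^6(\Gamma_T)$. The standard estimate for the heat equation on $\Gamma$ then closes the argument.

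3. **Construction.** In [1], local existence (Proposition 6, using the short-time estimate of Proposition 15) is combined with positivity for the coupled system (Proposition 12) and continuation. We use one fixed-point argument, on a set of nonnegative functions and on an arbitrary time interval.

Several ideas are taken from [1]: using the sign of $c$, adding $\int_\Gamma u^2$ to the functional, absorbing the boundary term by the trace embedding into $L^4(\Gamma)$, and estimating time differences of $c$. The uniqueness proof is essentially theirs. The testing method goes back to Jäger and Luckhaus [5], and entropy has been used for related models in [2, 7]. No result of these papers is used below.

## 2. Standard tools

We use the embeddings $H^1(B)\subset L^4(B)$ and $H^1(B)\to L^4(\Gamma)$, and fix $S$ such that

$$
\|f\|_{L^4(\Gamma)}^2\le S\|f\|_{H^1(B)}^2. \tag{6}
$$

We also use three textbook facts about scalar linear equations. Here $0<\theta\le\gamma$ and $T<\infty$.

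**(A) The Neumann problem** [3, §§3.2, 6.7]. For $g\in C^{1,\theta}(\Gamma)$, the problem $\Delta c=\alpha c$, $\partial_\nu c=g$ has a unique solution in $C^{2,\theta}(\bar B)$, and $\|c\|_{C^{2,\theta}}\le C\|g\|_{C^{1,\theta}}$. If $g\ge0$, then $c\ge0$. Comparison with multiples of the solution $\psi$ for $g\equiv1$ therefore gives $\|c\|_{C^0}\le C\|g\|_{C^0}$ for every $g$.

**(B) The Robin problem** [6, Theorem IV.5.3]. Let $\mathbf b,b_0\in\mathcal C^\theta(B_T)$ and $h,g\in\mathcal C^{1+\theta}(\Gamma_T)$, with $D\partial_\nu V_0+h(0)V_0=g(0)$. Then

$$
\partial_tV=D\Delta V+\mathbf b\cdot\nabla V+b_0V,\qquad D\partial_\nu V+hV=g,\qquad V(0)=V_0
$$

has a unique solution in $\mathcal C^{2+\theta}(B_T)$. Its norm stays bounded when $\mathbf b,b_0,h,g$ range over bounded sets.

If $g,V_0\ge0$, then $V\ge0$, whatever the signs of $b_0$ and $h$. This is the usual maximum principle applied to $e^{-\mu\psi-\mu't}V$, with first $\mu$ and then $\mu'$ chosen large.

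**(C) The heat equation on $\Gamma$.** For $F\in\mathcal C^\theta(\Gamma_T)$, the problem

$$
\partial_tu=d\Delta_\Gamma u-k_2u+F,\qquad u(0)=u_0
$$

has a unique solution in $\mathcal C^{2+\theta}(\Gamma_T)$, and $|u|_{2+\theta}\le C_T(|F|_\theta+\|u_0\|_{C^{2,\theta}})$. If $F,u_0\ge0$, then $u\ge0$ by the maximum principle. If $\theta<1/3$, then

$$
|u|_{1+\theta}\le C_T\|u\|_{W^{2,1}_6(\Gamma_T)}\le C_T'\big(\|F\|_{L^6(\Gamma_T)}+\|u_0\|_{C^2}\big). \tag{7}
$$

These are the Schauder and $L^q$ theories of [6, §§IV.5, IV.9] and the parabolic Sobolev embedding [6, Lemma II.3.3], in local coordinates. The embedding applies because $\dim\Gamma=2$ and $1+\theta<2-(2+2)/6$.

Finally, we use Schaefer's theorem [8] in its form for convex sets.

**(D) Fixed points.** Let $K$ be a closed convex subset of a Banach space, and let $z\in K$. Let $\mathcal T:K\to K$ be continuous and map bounded sets to relatively compact sets. If

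$$
\{w\in K:\ w=\sigma\mathcal Tw+(1-\sigma)z\ \text{ for some }\sigma\in[0,1]\}
$$

is bounded, then $\mathcal T$ has a fixed point. (Apply Schauder's theorem to $\mathcal T$ followed by the radial retraction onto a large ball centred at $z$.)

## 3. The a priori estimate

For use in (D), we replace (3) by

$$
\partial_tu=d\Delta_\Gamma u-k_2u+\sigma k_1V,\qquad u(0)=u_0,\qquad 0\le\sigma\le1. \tag{8}
$$

**Lemma.** *There is $\varepsilon>0$, depending only on $B$ and the constants in (1)–(3), with the following property. If (5) holds and $T>0$, then $\|V\|_{L^6(\Gamma_T)}$ is bounded uniformly over all $\sigma\in[0,1]$ and all nonnegative classical solutions of (1), (2), (8) on $[0,T]$.*

**Proof.** The total mass has derivative $-(1-\sigma)k_1\int_\Gamma V\le0$. Hence

$$
\int_BV+\int_\Gamma u\ \le\ M:=\int_BV_0+\int_\Gamma u_0\ \le\ \varepsilon+\sqrt{|\Gamma|\varepsilon}, \tag{9}
$$

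where the last inequality uses $s\le(1+s)\log(1+s)$.

*Step 1: the differential inequality.* Put

$$
\Phi_1(s)=(1+s)\log(1+s),\qquad \Phi_6(s)=\tfrac1{30}(1+s)^6,
$$

so that $\Phi_r''(s)=(1+s)^{r-2}$ for $r\in\{1,6\}$. Define

$$
E_r(t)=\int_B\Phi_r(V)+\int_\Gamma u^2,\qquad f_r=(1+V)^{r/2}-1,\qquad G_r(s)=\int_0^s\tau\,\Phi_r''(\tau)\,d\tau .
$$

Test (1) with $\Phi_r'(V)$. By (2), the drift contributes

$$
\int_B\nabla G_r(V)\cdot\nabla c=\beta\int_\Gamma uG_r(V)-\alpha\int_BcG_r(V)\le\beta\int_\Gamma uG_r(V).
$$

The boundary flux contributes

$$
\int_\Gamma(k_2u-k_1V)\Phi_r'(V)\le k_2\int_\Gamma u\,\Phi_r'(V).
$$

Now test (8) with $2u$, discard the surface diffusion term, and add. This gives

$$
E_r'+\frac{4D}{r^2}\int_B|\nabla f_r|^2+2k_2\int_\Gamma u^2\le\int_\Gamma u\,\big[\beta G_r(V)+k_2\Phi_r'(V)+2k_1V\big].
$$

Each of $G_r(V)$, $\Phi_r'(V)$ and $V$ is at most $(1+V)^r=(1+f_r)^2\le2+2f_r^2$. Set $\kappa=2(\beta+k_2+2k_1)$. By (9), the Cauchy–Schwarz inequality and (6), the right-hand side is at most

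$$
\kappa\int_\Gamma u(1+f_r^2)\le\kappa M+\kappa S\|u\|_{L^2(\Gamma)}\|f_r\|_{H^1(B)}^2 .
$$

Let $\lambda=\min\{D/18,\,2k_2\}$ and $\delta=\lambda/(\kappa S)$. Since $4D/r^2\ge2\lambda$, we conclude that whenever $\|u(t)\|_{L^2(\Gamma)}\le\delta$,

$$
\boxed{\;E_r'+\lambda\Big(\|f_r\|_{H^1(B)}^2+\|u\|_{L^2(\Gamma)}^2\Big)\le\kappa M+2\lambda\int_Bf_r^2.\;} \tag{10}
$$

*Step 2: $r=1$ keeps $u$ small.* Take $\varepsilon<\delta^2$, so that $E_1(0)=E_0<\delta^2$. Suppose that $E_1$ first reaches $\delta^2$ at a time $t_*\in(0,T]$. At that time (10) applies and $E_1'\ge0$. Since $V=f_1^2+2f_1\ge f_1^2$, we have $\int_Bf_1^2\le M$. Therefore

$$
\|f_1\|_{H^1(B)}^2+\|u\|_{L^2(\Gamma)}^2\le(2+\kappa/\lambda)M\qquad\text{at }t=t_*.
$$

Also,

$$
\Phi_1(V)\le V+V^2\le V+8f_1^2+2f_1^4\le9V+2f_1^4.
$$

The embedding $H^1(B)\subset L^4(B)$ now yields

$$
\delta^2=E_1(t_*)\le C(M+M^2),
$$

where $C$ depends only on $B$, $\kappa$ and $\lambda$. By (9), this is impossible if $\varepsilon$ is small enough. Fix such an $\varepsilon$. Then $\|u\|_{L^2(\Gamma)}^2\le E_1<\delta^2$ on $[0,T]$, so (10) holds on $(0,T]$ for both values of $r$.

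*Step 3: $r=6$ bounds the trace.* We have $V^6\le f_6^2\le30\,\Phi_6(V)$. Thus (10) gives

$$
E_6'+\lambda\|f_6\|_{H^1(B)}^2\le\kappa M+60\lambda E_6.
$$

Multiply by $e^{-60\lambda t}$ and integrate. Together with (6), this yields

$$
\int_0^T\!\!\int_\Gamma V^6\le|\Gamma|^{1/2}S\int_0^T\|f_6\|_{H^1(B)}^2\le\frac{|\Gamma|^{1/2}S}{\lambda}\,e^{60\lambda T}\big(E_6(0)+\kappa MT\big).
$$

The number $E_6(0)$ is finite and is determined by the data. It need not be small. ∎

## 4. Proof of the theorem

Take $\varepsilon$ from the Lemma, assume (5), and fix any $T>0$. Put $\theta=\min\{\gamma,1/4\}$ and

$$
K=\{w\in\mathcal C^{1+\theta}(\Gamma_T):\ w\ge0,\ w(0)=u_0\}.
$$

This set is closed and convex.

**The map.** Given $w\in K$, let $c(t)\ge0$ be the solution in (A) with $g=\beta w(t)$. By (A) and linearity,

$$
\|c(t)\|_{C^2}\le C|w|_{1+\theta},\qquad\|c(t)-c(s)\|_{C^0}\le C|w|_{1+\theta}\,|t-s|^{(1+\theta)/2}.
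$$

The interpolation inequality $\|\cdot\|_{C^1}^2\le C\|\cdot\|_{C^0}\|\cdot\|_{C^2}$ then gives

$$
\|c(t)-c(s)\|_{C^1}\le C|w|_{1+\theta}\,|t-s|^{(1+\theta)/4}.
$$

Since $(1+\theta)/4>\theta/2$, it follows that

$$
|c|_\theta+|\nabla c|_\theta\le C_T|w|_{1+\theta}. \tag{11}
$$

Next, let $V$ solve (1) with this $c$ and with $w$ in place of $u$. Equivalently,

$$
\partial_tV=D\Delta V-\nabla c\cdot\nabla V-\alpha cV,\qquad D\partial_\nu V+(k_1-\beta w)V=k_2w,\qquad V(0)=V_0.
$$

By (11), (4) and $w(0)=u_0$, fact (B) applies and gives a unique nonnegative $V\in\mathcal C^{2+\theta}(B_T)$.

Finally, let $\mathcal Tw$ be the solution in (C) with $F=k_1V|_{\Gamma_T}$. It is nonnegative and starts at $u_0$, so $\mathcal T$ maps $K$ into $K$.

**Compactness and continuity.** If $w$ ranges over a bounded subset of $K$, then $V$ and $\mathcal Tw$ stay bounded in $\mathcal C^{2+\theta}$, by (11), (B) and (C). The embedding $\mathcal C^{2+\theta}\subset\mathcal C^{1+\theta}$ is compact, so $\mathcal T$ maps bounded sets to relatively compact sets.

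Now let $w_n\to w$ in $K$. By (11) and linearity, $c_n\to c$ and $\nabla c_n\to\nabla c$ uniformly. Every subsequence of $(V_n,\mathcal Tw_n)$ has a further subsequence converging in $C^{2,1}$ and in $\mathcal C^{1+\theta}$. Its limit lies in $\mathcal C^{2+\theta}$ and solves the linear problems associated with $w$. By their uniqueness, the limit is $(V,\mathcal Tw)$. Hence $\mathcal T$ is continuous.

**Existence.** Let $z\in K$ be the solution in (C) with $F=0$. Suppose that $u\in K$ satisfies

$$
u=\sigma\mathcal Tu+(1-\sigma)z\qquad\text{for some }\sigma\in[0,1],
$$

and let $c,V$ be the functions constructed above from $w=u$. Then $u\in\mathcal C^{2+\theta}(\Gamma_T)$, and by linearity $u$ solves (8). Thus $(V,c,u)$ is a nonnegative classical solution of (1), (2), (8).

The Lemma bounds $\|V\|_{L^6(\Gamma_T)}$, and (7) then bounds $|u|_{1+\theta}$, independently of $u$ and $\sigma$. By (D), $\mathcal T$ has a fixed point $u$. The corresponding triple $(V,c,u)$ is a nonnegative classical solution of (1)–(3) on $[0,T]$.

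The fixed point lies in $\mathcal C^{2+\theta}\subset\mathcal C^{1+\gamma}$. The construction of $\mathcal T$ works equally with $\gamma$ in place of $\theta$, so $V$ and $u=\mathcal Tu$ belong to $\mathcal C^{2+\gamma}$. Since $u\in C([0,T];C^2(\Gamma))$, fact (A) gives $c\in C([0,T];C^{2,\gamma}(\bar B))$.

**Uniqueness.** Let $(\tilde V,\tilde c,\tilde u)$ be any classical solution on $[0,T]$ with the same data. We do not assume that it is nonnegative. Put

$$
W=V-\tilde V,\qquad \eta=c-\tilde c,\qquad y=u-\tilde u.
$$

Testing the difference of the equations (2) with $\eta$ gives

$$
\int_B\big(|\nabla\eta|^2+\alpha\eta^2\big)=\beta\int_\Gamma y\eta,
$$

so $\|\eta\|_{H^1(B)}\le C\|y\|_{L^2(\Gamma)}$ by (6). Testing the differences of (1) and (3) with $k_1W$ and $k_2y$, respectively, gives

$$
\begin{aligned}
\frac12\frac{d}{dt}\Big(k_1\int_BW^2+k_2\int_\Gamma y^2\Big)
={}&-k_1D\int_B|\nabla W|^2-k_2d\int_\Gamma|\nabla_\Gamma y|^2-\int_\Gamma(k_1W-k_2y)^2\\
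&+k_1\int_B(W\nabla c+\tilde V\nabla\eta)\cdot\nabla W .
\end{aligned}
$$

Both $\nabla c$ and $\tilde V$ are bounded on $B_T$. By Young's inequality, the right-hand side is at most $C\big(\int_BW^2+\int_\Gamma y^2\big)$. Gronwall's inequality gives $W=0$ and $y=0$, and hence $\eta=0$.

The number $\varepsilon$ does not depend on $T$, so a solution exists on every interval $[0,T]$. By uniqueness, these solutions agree on their common intervals and define the unique global classical solution. ∎
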